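\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\pb}{\overline{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}

\title[Non properness via the Riemann sphere]{Non properness of polynomial
mappings via a map to the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~and G.~Valette proved that a polynomial map $F:\C^2\to\C^2$ with nowhere
vanishing Jacobian is non proper exactly when an associated variety $N_F$ has
nonzero second homology, or intersection homology. We deduce their theorem from
the fact that $t\mapsto t^m$ has degree $m$ on the Riemann sphere.
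\end{abstract}

\maketitle

\section{Introduction}

A polynomial map $F:\C^n\to\C^n$ with nowhere vanishing Jacobian is invertible as
soon as it is proper. Keller's Jacobian conjecture \cite{kel} is therefore a
question about the set $J_F$ of values over which properness fails. Jelonek
\cite{j} showed that this set, unless it is empty, is a hypersurface. In 2026
Alp\"oge disproved the conjecture for $n\ge3$, while the case $n=2$ is still open
(see \cite{gao}).

A.~and G.~Valette \cite{vv} attached to $F$ a semi-algebraic pseudomanifold $N_F$,
in which $J_F$ is glued to $\C^n$ at infinity. For $n=2$ they proved that $F$ is
non proper if and only if $H_2(N_F)\ne0$, and that the same holds for intersection
homology in every perversity. Their technique was carried over to higher
dimensions by Nguyen, Valette and Valette \cite{nvv}, under a hypothesis on the
leading forms of $F$. Nguyen \cite{n} then treated certain maps with critical
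points.

The cycle used in \cite{vv} is a Puiseux arc going to infinity, capped off inside
$\C^2$. The difficulty is to show that it does not bound. In \cite{vv} a supposed
bounding chain is cut by large spheres, and the slices are rescaled and corrected
by a Nash retraction. A lemma on semi-algebraic families then gives a
contradiction in the tangent cone at infinity.

The purpose of this note is to replace that analysis by one observation. If the
first component of $F$ is monic in $y$, which a linear change of coordinates
ensures, then the coordinate $x$ extends to a continuous map from $N_F$ to the
Riemann sphere $\Pp^1$. The capped Puiseux arc $t\mapsto(t^m,\eta(t))$ is a map in
the opposite direction. The composite
$$\Pp^1\longrightarrow N_F\longrightarrow\Pp^1$$
is $t\mapsto t^m$, so the cycle cannot bound.

The set $N_F$ and the cycle come from \cite{vv}. The choice of coordinates is the
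usual Noether normalization, and the description of $J_F$ by a leading coefficient
is due to Jelonek \cite{j}. What we add is the map $N_F\to\Pp^1$. The facts that we
need about $J_F$ and $N_F$ are proved below, so that no result of
\cite{j,n,nvv,vv} is assumed.

\section{Preliminaries and basic definitions}

We first fix notation and coordinates. We then recall intersection homology and
Puiseux's theorem.

\subsection{Notations and conventions.}
Throughout, $F=(P,Q):\C^2\to\C^2$ is a polynomial map with nowhere vanishing
Jacobian. Its fibers are discrete algebraic sets, hence finite. Points of the
source are written $z=(x,y)$, and $\Pp^1=\C\cup\{\infty\}$ is identified with $S^2$
by stereographic projection. Chains are finite singular chains with real
coefficients, and $|c|$ is the support of $c$. One may require all simplices to be
semi-algebraic, as in \cite{nvv}; the proof covers both conventions.

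\subsection{The Jelonek set.}
The {\bf Jelonek set} $J_F$ consists of the points $w\in\C^2$ such that
$F(z_k)\to w$ for some sequence with $|z_k|\to\infty$. It is empty if and only if
$F$ is proper.

Let $d=\deg P\ge1$. Choose a basis of the source such that the leading form of $P$
takes the value $1$ on the second vector. In these coordinates, which we keep from
now on, $P$ is monic of degree $d$ in $y$. Consequently, for $z_k=(x_k,y_k)$:
\begin{equation}\label{escape}
\text{if $|z_k|\to\infty$ and $F(z_k)$ is bounded, then $|x_k|\to\infty$.}
\end{equation}
Indeed, $y_k$ is a root of the monic polynomial $P(x_k,\cdot)-P(z_k)$. If $x_k$
were bounded along a subsequence, so would be the coefficients of this polynomial,
and hence also $y_k$.

\subsection{Intersection homology.}\label{ih}
Let $X$ be a closed semi-algebraic set, and $\Sigma\subset X$ a closed
semi-algebraic subset of dimension at most $2$ whose complement is a smooth
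$4$-manifold, dense in $X$. A semi-algebraic Whitney stratification
\cite[\S9.7]{bcr} makes $X$ a stratified pseudomanifold, with a filtration
$$X_0\subset X_1\subset X_2=X_3=\Sigma\subset X_4=X,\qquad \dim X_i\le i.$$

A {\bf perversity} is a triple of integers $\pb=(p_2,p_3,p_4)$ with $p_2=0$ and
$p_{k+1}-p_k\in\{0,1\}$. An $i$-chain $c$ is {\bf allowable} if
$$\dim(|c|\cap X_{4-k})\le i-k+p_k\qquad(k=2,3,4),$$
where $\dim\emptyset=-\infty$. The allowable chains with allowable boundary form a
complex, whose homology is the {\bf intersection homology} $IH^{\pb}_\bullet(X)$.
It does not depend on the stratification \cite{gm1,gm2}.

Note that a $2$-cycle whose support misses $X_1$ and meets $\Sigma$ in a single
point is allowable for every perversity.

\subsection{Branches at infinity.}
We use Puiseux's theorem in the following classical form (see
\cite[Chapter~7]{f}).

\begin{thm}[Puiseux]\label{puiseux}
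Let $\Gamma\subset\C^2$ be an algebraic curve. For $r$ large enough,
$\Gamma\cap\{|x|\ge r\}$ is a finite union of branches
$$\{(t^m,\eta(t)):\ |t|^m\ge r\},$$
where $m\ge1$ and $\eta$ is holomorphic, with at worst a pole at $t=\infty$.
\end{thm}

Each $\eta$ is semi-algebraic. Indeed, for $r$ large, the semi-algebraic set
$\{(t,y):|t|^m\ge r,\ (t^m,y)\in\Gamma\}$ is an unramified covering of
$\{|t|^m\ge r\}$, and the graph of $\eta$ is one of its connected components.

\section{Construction of a map to the sphere}

We begin with the definition of $N_F$, keeping only the three features of it that
matter here.

\begin{dfn}\label{def N}
Let $\psi:\C^2\to\R^s$ be a smooth semi-algebraic map such that
\begin{enumerate}
\item[(a)] $h_F:=(F,\psi):\C^2\to\C^2\times\R^s$ is injective,
\item[(b)] $\psi(z)\neq0$ for every $z$,
\item[(c)] $\psi(z)\to0$ as $|z|\to\infty$.
\end{enumerate}
The set $N_F$ is the closure of $h_F(\C^2)$ in $\C^2\times\R^s$.
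\end{dfn}

Such maps exist, for instance $\psi(z)=(1,z)/(1+|z|^2)\in\R^5$. Everything below
holds for every choice of $\psi$.

\begin{rem}
The sets $N_F$ of \cite{vv} are of this form. There, $\C^2$ is covered by sets
$V_1,\dots,V_s$, and $F$ is injective on sets $U_i\supset V_i$. The component
$\psi_i$ is a Nash function, chosen to be positive on $V_i$, to be negative off
$U_i$, and to tend to $0$ at infinity. This gives (b) and (c). If $z\in V_i$ and
$h_F(z')=h_F(z)$, then $\psi_i(z')>0$, so $z'\in U_i$ and $z'=z$. This gives (a).
\end{rem}

The following proposition supplies the map that will detect our cycle.

\begin{pro}\label{xi}
The set $N_F$ is the disjoint union of $h_F(\C^2)$ and $J_F\times\{0\}$, and $h_F$
is a homeomorphism onto its image. The map $\xi:N_F\to\Pp^1$ defined by
$$\xi(h_F(x,y))=x,\qquad \xi=\infty\ \text{ on }J_F\times\{0\}$$
is continuous.
\end{pro}

\begin{proof}
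Let $(w,v)\in N_F$, and let $z_k=(x_k,y_k)$ be any sequence with
$h_F(z_k)\to(w,v)$.

If $v\ne0$, the sequence is bounded by (c), and each of its accumulation points
$z$ satisfies $h_F(z)=(w,v)$. By (a) there is only one such point, so $z_k\to z$.

If $v=0$, the sequence has no accumulation point by (b). So $|z_k|\to\infty$ and
$w\in J_F$, and \eqref{escape} gives $|x_k|\to\infty$.

Conversely, $J_F\times\{0\}$ lies in $N_F$ by (c), and it misses $h_F(\C^2)$ by
(b). This proves the first assertion. In both cases we have also found that
$\xi(h_F(z_k))=x_k\to\xi(w,v)$. Since $\xi$ is constant on the remaining part
$N_F\cap\{v=0\}$, which is closed, $\xi$ is continuous.
\end{proof}

\section{Non properness and spherical cycles}

It remains to map a sphere into $N_F$. The next lemma does so through any
prescribed point of $J_F$. Its first assertion is a case of Jelonek's theorem
\cite{j}, and comes out of the same argument.

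\begin{lem}\label{arc}
The set $J_F$ is empty or a complex algebraic curve. For every $w\in J_F$ there
are an integer $m\ge1$ and a continuous semi-algebraic function $\eta:\C\to\C$
such that
$$F(t^m,\eta(t))\to w\quad\text{as }t\to\infty.$$
\end{lem}

\begin{proof}
For $w=(w_1,w_2)$, consider the resultant
$$R(w,x):=\operatorname{Res}_y(P-w_1,\,Q-w_2)\in\C[w_1,w_2,x].$$
As $P$ is monic in $y$, the zeros of $R(w,\cdot)$ are exactly the $x$-coordinates
of the points of the finite set $F^{-1}(w)$. In particular, $R(w,\cdot)$ is never
the zero polynomial. Let $a(w)x^e$ be the leading term of $R$ with respect to $x$,
so that $a$ is a nonzero polynomial. We show that $J_F=\{a=0\}$.

If $a(w)\ne0$, the roots of $R(w',\cdot)$ stay bounded for $w'$ near $w$. Hence
$w\notin J_F$, by \eqref{escape}.

If $a(w)=0$, take a complex line $L$ through $w$ on which $a\not\equiv0$, and
points $w^k\in L$ with $w^k\to w$ and $a(w^k)\ne0$. The roots $x_{kj}$ of
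$R(w^k,\cdot)$ cannot stay bounded, for otherwise
$$R(w,x)=\lim_{k\to\infty}a(w^k)\prod_{j=1}^e(x-x_{kj})=0\quad\text{for all }x.$$
So, along a subsequence, there are points $z_k=(x_k,y_k)$ with $F(z_k)=w^k$ and
$|x_k|\to\infty$. Hence $w\in J_F$.

These points lie on $F^{-1}(L)$, which is an algebraic curve because $F$ has
finite fibers. By Theorem \ref{puiseux}, infinitely many of them lie on one branch
$(t^m,\eta(t))$, $|t|^m\ge r$. The map $F(t^m,\eta(t))$ is meromorphic at $\infty$
and tends to $w$ along a sequence $t_k\to\infty$, so it tends to $w$ as
$t\to\infty$. Finally, extend $\eta$ to $\C$ by setting
$\eta(\lambda t):=\lambda\eta(t)$ for $|t|^m=r$ and $0\le\lambda\le1$.
\end{proof}

Since $F$ is an immersion, so is $h_F$. By Proposition \ref{xi} and Lemma
\ref{arc}, the sets $X=N_F$ and $\Sigma=J_F\times\{0\}$ are therefore as in
\S\ref{ih}, and we fix a filtration $(X_i)$ as described there. We can now prove
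the main theorem of \cite{vv} (Theorem 4.2 of the arXiv version).

\begin{thm}[A.~and G.~Valette]\label{main}
For a polynomial map $F:\C^2\to\C^2$ whose Jacobian vanishes nowhere, and for any
perversity $\pb$, the following are equivalent:
\begin{enumerate}
\item $F$ is not proper,
\item $H_2(N_F)\ne0$,
\item $IH_2^{\pb}(N_F)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $F$ is not proper. By Lemma \ref{arc}, $J_F$ has real dimension $2$,
so we may pick $w\in J_F$ with $(w,0)\notin X_1$. Take $m$ and $\eta$ as in that
lemma, and define $\sigma:\Pp^1\to N_F$ by
$$\sigma(t):=h_F(t^m,\eta(t))\quad(t\in\C),\qquad\sigma(\infty):=(w,0).$$
This map is semi-algebraic. It is continuous, at $\infty$ too, by the lemma and
(c). Let $c$ be the image under $\sigma$ of the fundamental cycle of a
semi-algebraic triangulation of $\Pp^1$. Since $\xi\circ\sigma(t)=t^m$, we have
$$\xi_*[c]=m\,[\Pp^1]\ne0\quad\text{in }H_2(\Pp^1).$$
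So $c$ bounds no singular chain of $N_F$, which gives (2).

The support of $c$ meets $\Sigma$ only at the point $(w,0)\notin X_1$, so $c$ is
allowable. As it bounds no chain at all, it bounds no allowable one. This gives
(3).

Suppose now that $F$ is proper. Then $\Sigma$ is empty, every chain is allowable,
and $h_F:\C^2\to N_F$ is a semi-algebraic homeomorphism. Hence
$IH_2^{\pb}(N_F)=H_2(N_F)\simeq H_2(\C^2)=0$.
\end{proof}

\begin{rem}
The proof gives slightly more. If $F$ is not proper, then $\sigma$ has infinite
order in $\pi_2(N_F)$, and the natural map $IH_2^{\pb}(N_F)\to H_2(N_F)$ is nonzero
for every $\pb$.
\end{rem}

\begin{rem}
The hypothesis on the Jacobian served only to ensure that $F$ has finite fibers
and that $h_F$ is an immersion. The latter is automatic for
$\psi(z)=(1,z)/(1+|z|^2)$. With this $\psi$ in Definition \ref{def N}, Theorem
\ref{main} therefore holds for every polynomial map $\C^2\to\C^2$ with finite
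fibers, such as the non proper map $(x,y)\mapsto(x,\,xy^2+y)$. When $F$ has
critical points, this $N_F$ differs from the set of \cite{vv}, where those points
are removed first.
\end{rem}

\end{document}
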